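\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Salem numbers and well-ordered growth rates]{Salem numbers and the well-ordering of growth rates of hyperbolic Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kellerhals and Liechti that some Salem numbers are not growth rates of cocompact hyperbolic Coxeter groups. These growth rates form a well-ordered set, and the Salem numbers do not. The proof treats all dimensions at once, computes no growth rate, and excludes infinitely many Salem numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a compact Coxeter polyhedron $P\subset\mathbb H^n$, $n\ge2$, that is, a compact convex polyhedron whose dihedral angles are integral submultiples of $\pi$. The set $S$ of reflections in its facets generates a discrete group $W$, and $(W,S)$ is a Coxeter system. If $a_k$ counts the elements of $W$ of length $k$ with respect to $S$, then
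\[
\tau=\limsup_{k\to\infty}\sqrt[k]{a_k}
\]
is the \emph{growth rate} of $(W,S)$, and of $P$.

A real algebraic integer $\sigma>1$ is a \emph{Salem number} if its other conjugates lie in the closed unit disk, one at least on the boundary. For $n=2$ and $n=3$, every growth rate is a Salem number or a quadratic unit; see Parry \cite{Parry}. Kellerhals and Liechti \cite[Theorem 1]{KL} showed that the growth rates do not exhaust the Salem numbers, even if all dimensions are admitted. We prove their result in the following stronger form.

\begin{theorem}\label{main1}
There are infinitely many Salem numbers which do not occur as the growth rate of a compact Coxeter polyhedron in $\mathbb H^n$ for any $n\ge2$.
\end{theorem}

The proof in \cite{KL} excludes five specific small Salem numbers and distinguishes the dimensions. For $n=2$, it determines the second smallest growth rate by estimating growth functions. For $n=3$, it uses the minimal growth rate found by Kellerhals and Kolpakov \cite{KK}. For $n\ge4$, it combines the classification by Felikson and Tumarkin \cite{FT} of the polyhedra without disjoint facets, a result of Cannon on the five compact $4$-simplices, the growth rates of the seven Esselmann polyhedra, and Terragni's monotonicity theorem \cite{Terragni}. Related lower bounds were obtained by Bredon and Kellerhals \cite{BK} for $n=4,5$, and by Oh \cite{Oh} for right-angled Coxeter groups.

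We replace the search for small growth rates by a property of the whole set of growth rates.

\begin{theorem}\label{main2}
The growth rates of the compact hyperbolic Coxeter polyhedra of all dimensions form a well-ordered subset of $\mathbb R$. That is, they contain no infinite strictly decreasing sequence.
\end{theorem}

Theorem~\ref{main1} follows because there are Salem numbers converging to $2$ from above. As for Theorem~\ref{main2}, a bound on the growth rate bounds the number of facets, and for a fixed number of facets the growth rate is a monotone function of finitely many parameters in $\{2,3,\dots,\infty\}$. Besides Vinberg's basic description of the faces of a Coxeter polyhedron, we quote just two classical results: Tits' solution of the word problem, and Lann\'er's theorem that compact hyperbolic Coxeter simplices have dimension at most four. Both enter the proof in \cite{KL} as well, the first one through \cite{Terragni}.

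The passage from well-ordering to missing Salem numbers has a precedent in the work of Blanc and Cantat \cite[Corollary 1.7]{BC} on dynamical degrees of surface transformations. Fujiwara and Sela \cite{FS} proved well-ordering for the growth rates of one hyperbolic group with varying generating set. Limits of growth rates of Coxeter groups of fixed rank were studied by Floyd \cite{Floyd}, Kolpakov \cite{Kolpakov} and Yukita \cite{Yukita}. None of these results is used below.

Section~\ref{sec2} states the quoted results and bounds the diameter of the Coxeter diagram of $P$. Section~\ref{sec3} contains two lemmas on growth rates and the proofs of Theorems~\ref{main1} and~\ref{main2}. In Section~\ref{sec4}, which is independent of the rest, we record a brief derivation of the second theorem of \cite{KL}, concerning polygons and star graphs.

\section{Coxeter groups and Coxeter polyhedra}\label{sec2}

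\subsection{Coxeter groups and reduced words}\label{sec21}

Let $(W,S)$ be a Coxeter system of finite rank $N=|S|$, and denote by $m_{st}\in\{2,3,\dots,\infty\}$ the order of $st$ for distinct $s,t\in S$. The \emph{Coxeter diagram} $\Gamma$ has the elements of $S$ as nodes, and $s,t$ are joined by an edge of weight $m_{st}$ whenever $3\le m_{st}\le\infty$. Valencies and distances in $\Gamma$ are taken without regard to the weights.

A word in the alphabet $S$ is \emph{reduced} if no shorter word represents the same element of $W$. For $m_{st}<\infty$, a \emph{braid move} replaces $m_{st}$ consecutive letters $sts\cdots$ of a word by the $m_{st}$ letters $tst\cdots$. It does not change the element represented. Tits' theorem \cite{Tits} (see also \cite[Theorem 3.4.2]{Davis}) consists of two statements.

\begin{itemize}
\item[(T1)] A word is reduced if and only if no sequence of braid moves turns it into a word with two equal adjacent letters.
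\item[(T2)] Two reduced words represent the same element if and only if they are related by a sequence of braid moves.
\end{itemize}

\subsection{Compact hyperbolic Coxeter polyhedra}\label{sec22}

Realise $\mathbb H^n$ in the Lorentzian space $\mathbb R^{n,1}$, and let $P\subset\mathbb H^n$ be a compact Coxeter polyhedron with Coxeter system $(W,S)$ and diagram $\Gamma$. For $s\in S$, let $F_s$ be the corresponding facet and $e_s\in\mathbb R^{n,1}$ its outer unit normal. If two distinct nodes $s,t$ are not joined, then $e_s$ and $e_t$ are orthogonal.

A \emph{missing face} is a subset $L\subset S$ which is minimal with the property $\bigcap_{s\in L}F_s=\varnothing$. By Vinberg \cite{Vinberg}, facets of $P$ have a common point exactly if the Gram matrix of their normals is positive definite, and $\Gamma$ has no parabolic subdiagram. Thus a missing face spans a \emph{Lann\'er diagram}: a connected diagram whose Gram matrix is indefinite, with all proper principal submatrices positive definite. By Lann\'er \cite{Lanner}, such a diagram has at most five nodes. These standard facts are collected in \cite[Sections 2.1 and 2.2]{FT}. We use them in the following form.

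\begin{itemize}
\item[(L)] A missing face $L$ spans a connected subdiagram with at most five nodes, and the linear span of $\{e_s\mid s\in L\}$ contains a time-like vector.
\end{itemize}

The two observations in the next proof are familiar from the classification of Coxeter polyhedra with few facets; see \cite{FT2}, for example.

\begin{lemma}\label{diameter}
Any two nodes in the diagram of a compact hyperbolic Coxeter polyhedron are at distance at most $9$.
\end{lemma}

\begin{proof}
First, every node $s$ lies in a missing face. Indeed, choose a vertex $x$ of $P$ outside $F_s$. The facets through $x$ meet in $x$ only, so together with $F_s$ they have empty intersection. A minimal subfamily with empty intersection must contain $F_s$.

Secondly, any two missing faces share a node or are joined by an edge. Otherwise, (L) would provide two orthogonal time-like vectors, which do not exist in $\mathbb R^{n,1}$.

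By (L), the distance between two nodes is therefore at most $4+1+4$.
\end{proof}

\section{Growth rates and Salem numbers}\label{sec3}

\subsection{Two estimates for growth rates}\label{sec31}

Both lemmas of this part hold for arbitrary Coxeter systems of finite rank, with $a_k$ and $\tau$ defined as in Section~\ref{intro}. The first one is due to Terragni \cite[Theorem A]{Terragni}, and we give a condensed version of his argument.

\begin{lemma}\label{monotone}
Let $(W,S)$ and $(W',S)$ be Coxeter systems such that $m_{st}\le m'_{st}$ for all distinct $s,t\in S$. Then their growth rates satisfy $\tau\le\tau'$.
\end{lemma}

\begin{proof}
Let $w$ be a word that is reduced for $W$. It has no $m_{st}+1$ consecutive letters $sts\cdots$. Hence a braid move of $W'$ can be applied to $w$ only if $m'_{st}=m_{st}$, and then it is a braid move of $W$ too. By induction, the braid moves of $W'$ lead from $w$ only to $W$-reduced words for the same element of $W$. By (T1), the word $w$ is reduced for $W'$. By (T2), reduced words for distinct elements of $W$ represent distinct elements of $W'$. Thus $a_k\le a'_k$ for all $k$.
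\end{proof}

\begin{lemma}\label{valency}
In the diagram of a Coxeter system with growth rate $\tau$, every node has valency at most $2\tau^3+3$.
\end{lemma}

\begin{proof}
Let $s$ be a node of valency $d\ge4$, put $q=\lfloor d/2\rfloor$, and choose distinct neighbours $u_1,v_1,\dots,u_q,v_q$ of $s$. For a sequence $i_1,\dots,i_k$ in $\{1,\dots,q\}$ with $i_j\ne i_{j+1}$ for all $j$, consider the word
\begin{equation}\label{blocks}
(s\,u_{i_1}v_{i_1})\,(s\,u_{i_2}v_{i_2})\cdots(s\,u_{i_k}v_{i_k}),
\end{equation}
together with the words obtained from it by exchanging the last two letters in some of the brackets. In each of these words, any three consecutive letters are distinct. So a braid move can only exchange two adjacent commuting letters. Since $s$ commutes with none of its neighbours, this set of words is closed under braid moves.

By (T1) and (T2), the words \eqref{blocks} are reduced and represent pairwise distinct elements. Hence $a_{3k}\ge(q-1)^k$ for all $k$. This gives $\tau^3\ge q-1$ and $d\le2q+1\le2\tau^3+3$.
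\end{proof}

\subsection{Infinitely many Salem numbers are not growth rates}\label{sec32}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that compact hyperbolic Coxeter polyhedra $P_1,P_2,\dots$ have growth rates $\tau_1>\tau_2>\cdots$. By Lemmas~\ref{diameter} and~\ref{valency}, their diagrams have diameter at most $9$ and valencies at most $2\tau_1^3+3$, and hence at most $(2\tau_1^3+4)^9$ nodes. After passing to a subsequence, we may identify all their sets of nodes with one finite set $S$.

Every sequence in $\{2,3,\dots,\infty\}$ has a non-decreasing subsequence. Applying this to the finitely many pairs $s,t\in S$ in turn (this is Dickson's lemma), we find indices $i<j$ such that $m_{st}(P_i)\le m_{st}(P_j)$ for all pairs. Lemma~\ref{monotone} yields $\tau_i\le\tau_j$, a contradiction.
\end{proof}

The next lemma is Salem's classical construction \cite{Salem} applied to the polynomial $t-2$; see also \cite[Section 3.1]{Smyth}. We include the verification.

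\begin{lemma}\label{salem}
For $k\ge1$, the polynomial
\[
Q_k(t)=t^{2k+2}-2t^{2k+1}-2t+1
\]
has a root $\sigma_k$ which is a Salem number and satisfies $2<\sigma_k<2+2^{1-2k}$.
\end{lemma}

\begin{proof}
Since $Q_k(2)=-3$ and $Q_k(\frac52)=\frac12(\frac52)^{2k+1}-4>0$, there is a root $\sigma=\sigma_k$ in $(2,\frac52)$. It satisfies $\sigma-2=(2\sigma-1)/\sigma^{2k+1}<2^{1-2k}$. As $Q_k$ is palindromic, $\sigma^{-1}$ is a root as well. The function
\[
e^{-i(k+1)\theta}\,Q_k(e^{i\theta})=2\cos\big((k+1)\theta\big)-4\cos(k\theta)
\]
alternates in sign at the points $\theta=j\pi/k$, $0\le j\le2k$. So the remaining $2k$ roots of $Q_k$ lie on the unit circle. At least one of them is conjugate to $\sigma$. Otherwise, the trace of $\sigma$ would be $\sigma$ or $\sigma+\sigma^{-1}$, and both numbers lie strictly between $2$ and $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{main2}, some interval $(2,2+\varepsilon)$ with $\varepsilon>0$ contains no growth rate of a compact hyperbolic Coxeter polyhedron. By Lemma~\ref{salem}, it contains infinitely many Salem numbers.
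\end{proof}

\begin{remark}
The proof excludes all but finitely many of the numbers $\sigma_k$. It gives no value of $\varepsilon$, so that, unlike \cite{KL}, it does not name an individual excluded number. On the other hand, it works near every Pisot number, since each of them is a limit from above of Salem numbers \cite[Section 3.1]{Smyth}. In particular, the excluded Salem numbers form an unbounded set.
\end{remark}

\begin{remark}
Theorems~\ref{main1} and~\ref{main2} extend to Coxeter polyhedra of finite volume if one quotes the much deeper bound $n\le995$ of Prokhorov and Khovanskii \cite{Prokhorov,Khovanskii}. For $w\in W$, the generators $s$ for which $ws$ is shorter than $w$ generate a finite group \cite[Lemma 4.7.2]{Davis}. Their normals have a positive definite Gram matrix, so there are at most $n$ of them. Counting the edges of the Cayley graph between the elements of lengths $k$ and $k+1$ gives $(N-n)\,a_k\le n\,a_{k+1}$. Hence $N\le995\,(\tau+1)$, and this bound replaces Lemmas~\ref{diameter} and~\ref{valency}.
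\end{remark}

\section{Coxeter polygons and star graphs}\label{sec4}

For integers $p_1,\dots,p_k\ge2$, let $\mathrm{Star}(p_1,\dots,p_k)$ be the Coxeter diagram, with all edge weights $3$, that consists of a central node and $k$ arms having $p_1-1,\dots,p_k-1$ further nodes. Its \emph{Coxeter transformation} $C$ is the product of all generators, in some order, acting in the geometric representation. The following is \cite[Theorem 2]{KL}, where it is traced back to work of E.~Hironaka. The determinant computation below is standard (compare \cite{Boldt}), and we claim no novelty for it.

\begin{theorem}\label{main3}
Let $k\ge3$ and $\sum_i1/p_i<k-2$. Then the spectral radius of $C$ is the growth rate of a compact hyperbolic polygon with angles $\pi/p_1,\dots,\pi/p_k$.
\end{theorem}

\begin{proof}
Write $[p]=1+t+\dots+t^{p-1}$ and $g(t)=1+t-t\sum_i[p_i-1]/[p_i]$. For the growth series $f(t)=\sum_ja_jt^j$ of the polygon, Steinberg's formula \cite{Steinberg} reads
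\begin{equation}\label{growth}
\frac1{f(t^{-1})}=1-\frac k{[2]}+\sum_i\frac1{[2][p_i]}=\frac{g(t)}{1+t}.
\end{equation}

Let $U$ be the strictly upper triangular part of the adjacency matrix of the star graph. By Howlett's formula \cite{Howlett}, we have $C=-(I-U)^{-1}(I-U^\top)$, so that $\det(tI-C)=\det\big((1+t)I-tU-U^\top\big)$. For a forest, the latter determinant is a sum over the matchings, in which each matched edge contributes a factor $-t$ and each unmatched node a factor $1+t$. For a path with $p-1$ nodes this sum is $[p]$, because $[p+1]=(1+t)[p]-t[p-1]$. Sorting the matchings of the star graph by the partner of the central node, if any, we get
\begin{equation}\label{charpoly}
\det(tI-C)=(1+t)\prod_i[p_i]-t\sum_i[p_i-1]\prod_{j\ne i}[p_j]=g(t)\prod_i[p_i].
\end{equation}
The function $g$ has a zero in $(1,\infty)$, since $g(1)=2-k+\sum_i1/p_i<0$ and $g(t)\to\infty$ as $t\to\infty$. The zeros of the polynomials $[p]$ lie on the unit circle. By \eqref{growth} and \eqref{charpoly}, the growth rate and the spectral radius are both equal to the largest absolute value of a zero of $g$.
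\end{proof}

\end{document}
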